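# Minimum distance functions by rank and nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Bernal, Pitones and Villarreal proved that the minimum distance of a projective Reed–Muller-type code equals the minimum distance function of its vanishing ideal. We prove this by reading off the kernel and cokernel of a diagonal matrix. A rank–nullity argument also proves their structure theorem for the minimum distance function of an unmixed ideal, and removes its radical hypothesis. Neither proof uses primary decomposition, localization, or the formula for the degree as a sum over components. We also give short proofs of their two bounds for projective nested cartesian sets.

## 1. Statements and earlier proofs

Let $K$ be any field and let $S=K[t_1,\dots,t_s]$ have the standard grading. A *form* is a homogeneous polynomial. If $J$ is a graded ideal and $S/J$ has Krull dimension $D\ge1$, then $\dim_K(S/J)_n$ is eventually a polynomial in $n$ of degree $D-1$, and

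$$\deg S/J=(D-1)!\lim_{n\to\infty}\frac{\dim_K(S/J)_n}{n^{D-1}}.$$

In particular, if $\dim_K(S/J)_n$ is eventually a positive constant, that constant is the degree. If $D=0$, the degree is $\dim_K S/J$.

For a graded ideal $I$ and $d\ge1$, let

$$\mathcal F_d=\{f\in S_d\setminus I:\ (I:f)\ne I\}$$

be the set of forms of degree $d$ that are nonzero zero-divisors modulo $I$. The *minimum distance function* of $I$ is

$$\delta_I(d)=\deg S/I-\max_{f\in\mathcal F_d}\deg S/(I,f),$$

where an empty maximum is $0$.

Fix a monomial order. The monomials outside the initial ideal $\operatorname{in}(I)$ are called *standard*, as are their nonzero linear combinations. The *footprint function* is

$$\operatorname{fp}_I(d)=\deg S/I-\max_u\ \deg S/(\operatorname{in}(I),u),$$

where $u$ runs over the standard monomials of degree $d$.

Let $X=\{[P_1],\dots,[P_m]\}\subset\mathbb P^{s-1}(K)$ be a set of $m$ points, with vanishing ideal $I(X)$. Its *Reed–Muller-type code* of degree $d$ consists of the vectors $(f(P_1),\dots,f(P_m))$ with $f\in S_d$. The minimum distance $\delta_X(d)$ is the least number of nonzero entries of a nonzero codeword. The definition in [MPV] rescales each coordinate by a nonzero constant, which does not affect this number.

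The paper [MPV] names two main results, and we prove both.

**Theorem A** ([MPV, Theorem 4.7]). *For every nonempty finite $X\subset\mathbb P^{s-1}(K)$ and every $d\ge1$,*

$$\delta_X(d)=\delta_{I(X)}(d)\ge1.$$

An ideal is *unmixed* if all its associated primes have the same height. Write (Z) for the condition that every variable $t_i$ is a zero-divisor of $S/I$.

**Theorem B** (strengthening [MPV, Theorem 4.5]). *Let $I$ be an unmixed graded ideal with $\dim S/I\ge1$, and let $d\ge1$.*

(i) *Under (Z), $\mathcal F_d\ne\emptyset$.*

(ii) *$\delta_I(d)\ge\operatorname{fp}_I(d)$.*

(iii) *Under (Z), every standard monomial $u$ of degree $d$ satisfies*
$$\deg S/(I,u)\le\deg S/(\operatorname{in}(I),u)\le\deg S/I.$$

(iv) *Under (Z), $\operatorname{fp}_I(d)\ge0$.*

(v) *$\delta_I(d)\ge\delta_I(d+1)\ge1$.*

(vi) *If the associated primes of $I$ are generated by linear forms, there is $r\ge1$ such that*
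$$\delta_I(1)>\dots>\delta_I(r)=\delta_I(n)=1\quad\text{for all }n\ge r.$$

In [MPV], Theorem A assumes $|X|\ge2$. Theorem B there assumes (Z) throughout, has $0$ in place of $1$ in (v), and assumes that $I$ is radical in (vi).

### The best earlier proofs

The substance of Theorem A is that, for $I=I(X)$ and a zero-divisor $f$, the number of zeros of $f$ in $X$ is $\deg S/(I,f)$. I know three earlier routes to this identity.

1. Take primary decompositions of $I$ and $(I,f)$, compare them by localization, and add the degrees of the components. This is [MPV, Lemmas 3.1–3.2] and [GMVV, Lemmas 3.3–3.4].
2. Write $(I:f)$ as an intersection of associated primes and add their degrees. Then pass to $(I,f)$ by an exact sequence and a comparison of Krull dimensions. See [NPV1, Lemmas 3.1 and 3.7].
3. Identify the top-dimensional primes of $(I,f)$, compute the local lengths, and apply the associativity formula for multiplicities. See [NPV2, Lemma 3.3] and [ENP, Lemma 3.3].

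The last two are the shortest. All three rely on the primary decomposition of $I(X)$, the description of zero-divisors by associated primes, and a theorem expressing the degree as a sum over components. A related counting formula for $X=\mathbb P^{s-1}(\mathbb F_q)$ is in [BDG].

For parts (v) and (vi) of Theorem B, the simplest treatment I know is [NPV1, Theorems 3.6 and 3.8]. It proves $\delta_I\ge1$ and removes (Z) from (vi). Its proof of (vi) counts the components on which a form does not vanish, and requires $I$ to be radical. A version of (ii) without (Z) is in [CSTVV, Theorem 3.9].

### What is new

- The proof of Theorem A uses only interpolation, linear algebra and the definition of degree. It needs none of the three ingredients shared by the earlier routes.
- The proof of Theorem B(vi) replaces the count of components by the observation that one linear map has a nonzero kernel. It therefore covers non-radical ideals, such as ideals of fat points. I have not found this extension in the literature.
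- In Section 4, a direct count and an exchange argument replace the inductions that occupy Section 5 of [MPV].

The ingredients are classical. Section 2 is a graded form of the fact that multiplication by $f$ on the functions on a finite set has the values of $f$ as eigenvalues; compare [CLO, Chapter 2, §4]. Viewing a Hamming weight as the rank of a diagonal matrix is familiar from the van Lint–Wilson and Feng–Rao bounds. Formula (3) below is equivalent to Vasconcelos's formula [MPV, Theorem 4.4], and we reprove it. The arguments for B(i)–(v) are condensed forms of those in [MPV] and [NPV1].

## 2. Proof of Theorem A

Put $I=I(X)$ and $R=S/I$. Evaluation at $P_1,\dots,P_m$ embeds each $R_n$ in $K^m$.

**For $n\ge m-1$ this embedding is onto.** Fix $i$. For each $j\ne i$, choose a linear form vanishing at $P_j$ but not at $P_i$. Multiply these $m-1$ forms together, and raise the degree to $n$ with a power of a variable that is nonzero at $P_i$. The resulting form is nonzero at $P_i$ and vanishes at the other points. Hence $R_n\cong K^m$, and $\deg R=m$.

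Let $f\in S_d$ have $z(f)$ zeros in $X$. For $n\ge m-1$, the multiplication map $f\colon R_n\to R_{n+d}$ is the matrix

$$\operatorname{diag}\bigl(f(P_1),\dots,f(P_m)\bigr).$$

Its kernel and cokernel both have dimension $z(f)$. The cokernel is $(S/(I,f))_{n+d}$, so

$$\dim_K(S/(I,f))_{n+d}=z(f)\qquad(n\ge m-1).\tag{1}$$

If $z(f)>0$, the kernel shows that $f$ is a zero-divisor, and (1) gives $\deg S/(I,f)=z(f)$. If $z(f)=0$, then $f$ is not a zero-divisor, because for any form $g$ the product $fg$ vanishes on $X$ only if $g$ does. Therefore

$$\delta_I(d)=m-\max_{f\in S_d\setminus I}z(f)=\min_{f\in S_d\setminus I}\bigl(m-z(f)\bigr).$$

This includes the case $\mathcal F_d=\emptyset$, where the maximum is $0$. The forms $f\in S_d\setminus I$ give exactly the nonzero codewords, and the codeword of $f$ has $m-z(f)\ge1$ nonzero entries. So $\delta_I(d)=\delta_X(d)\ge1$. ∎

## 3. Proof of Theorem B

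We use three textbook facts.

- **Hilbert's theorem** [BH, §4.1]. The Hilbert function of a finitely generated graded $S$-module of dimension $c\ge1$ is eventually a polynomial of degree $c-1$. Its leading coefficient times $(c-1)!$ is a positive integer. In dimension $0$, the Hilbert function is eventually zero.
- **Existence of an associated prime** [E, Theorem 3.1]. Every nonzero finitely generated $S$-module contains an element whose annihilator is prime.
- **Macaulay's basis theorem** [E, Theorem 15.3]. The monomials outside $\operatorname{in}(J)$ form a basis of $S/J$. In particular, for graded $J$, the rings $S/J$ and $S/\operatorname{in}(J)$ have the same Hilbert function.

### The weight of a form

Put $R=S/I$ and $D=\dim R\ge1$. For a finitely generated graded module $M$ of dimension at most $D$, set

$$e(M)=(D-1)!\lim_{n\to\infty}\frac{\dim_KM_n}{n^{D-1}}.$$

This is a nonnegative integer, additive on short exact sequences and unchanged by shifts of the grading. It is positive exactly when $\dim M=D$. Thus $e(S/J)=\deg S/J$ whenever $e(S/J)>0$.

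*Every nonzero graded ideal $N$ of $R$ has $e(N)>0$.* Indeed, some element of $N$ has a prime annihilator $\mathfrak p$. This is an associated prime of $I$, so unmixedness gives $\dim N\ge\dim S/\mathfrak p=D$.

Define the *weight* of a form $f$ by $w(f)=e(fR)$. It is the normalized rank of multiplication by $f$ in large degrees, and in Section 2 it is the Hamming weight. We have just seen that $w(f)\ge1$ for $f\notin I$.

For any form $h$, multiplication by $h$ maps $fR$ onto $hfR$. If $N$ is its kernel, rank–nullity gives $w(f)=w(hf)+e(N)$. Hence

$$w(hf)\le w(f),\ \text{ strictly if and only if $h$ kills a nonzero element of }fR.\tag{2}$$

In particular, $e(S/(I,f))=w(1)-w(f)$ is positive exactly when $f$ is a zero-divisor. So $w(f)=\deg R-\deg S/(I,f)$ if $f$ is a zero-divisor, and $w(f)=\deg R$ otherwise. Since $D\ge1$, we have $R_d\ne0$, and therefore

$$\delta_I(d)=\min\{w(f):f\in S_d\setminus I\}\ge1.\tag{3}$$

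### Parts (v) and (vi)

Choose $f\in S_d\setminus I$ with $w(f)=\delta_I(d)$. Since $w(f)>0$, the ideal $fR$ is nonzero in large degrees, so $t_if\notin I$ for some $i$. By (2) and (3),

$$1\le\delta_I(d+1)\le w(t_if)\le w(f)=\delta_I(d).$$

This proves (v).

For (vi), it remains to show that $\delta_I(d+1)<\delta_I(d)$ whenever $w(f)>1$. Take $g\in fR$ whose annihilator $\mathfrak p$ is prime. By hypothesis $\mathfrak p$ is generated by linear forms, so $S/\mathfrak p$ is a polynomial ring in $D$ variables and $e(S/\mathfrak p)=1$.

If $\mathfrak pf\subset I$, then $fR$ is a quotient of a shift of $S/\mathfrak p$, which contradicts $w(f)>1$. So some linear form $h\in\mathfrak p$ has $hf\notin I$. Since $h$ kills $g\ne0$, (2) and (3) give

$$\delta_I(d+1)\le w(hf)<w(f)=\delta_I(d).$$

### Parts (i)–(iv)

Let $f$ be a standard form that is a zero-divisor, and let $u$ be its leading monomial. The inclusions

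$$\operatorname{in}(I)\subset(\operatorname{in}(I),u)\subset\operatorname{in}\bigl((I,f)\bigr)$$

and Macaulay's theorem give

$$0<e(S/(I,f))\le e(S/(\operatorname{in}(I),u))\le e(R).\tag{4}$$

All three numbers are positive, so they are the degrees of these rings.

Every element of $\mathcal F_d$ is congruent modulo $I$ to such an $f$, so (4) proves (ii). If $\mathcal F_d$ is empty, (ii) is immediate from the definitions.

Under (Z), every standard monomial $u$ of degree $d$ lies in $\mathcal F_d$. Such monomials exist because $R_d\ne0$, which proves (i). Taking $f=u$ in (4) gives (iii), and (iv) follows from (iii). ∎

## 4. The applications to nested cartesian sets

Let $s\ge2$, and let $A_1,\dots,A_s$ be finite subsets of $K$ containing $0$ and $1$, with sizes $d_1\le\dots\le d_s$. Assume that $a/b\in A_j$ whenever $i<j$, $a\in A_j$ and $0\ne b\in A_i$. Let $X$ be the image of $(A_1\times\dots\times A_s)\setminus\{0\}$ in $\mathbb P^{s-1}(K)$. Put $I=I(X)$, so that $\deg S/I=|X|$.

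Use the lexicographic order with $t_1\prec\dots\prec t_s$. The *first variable* of a nonconstant monomial is the variable of least index that divides it. Grouping monomials in this way is standard; compare [BDG, §2].

The following lemma is due to Carvalho, Neumann and López [CNL]. We include a proof for completeness.

**Lemma.** *The ideal $\operatorname{in}(I)$ equals $L=(t_it_j^{d_j}:i<j)$.*

*Proof.* For $i<j$, the form $t_i\prod_{a\in A_j}(t_j-at_i)$ vanishes on $X$, so $L\subset\operatorname{in}(I)$. By Macaulay's theorem, it remains to show that a nonzero form $g$ of positive degree with no monomial in $L$ does not vanish on all of $X$.

Let $j$ be the largest index for which $t_j$ is the first variable of a monomial of $g$. Since $g$ is homogeneous, $g(0,\dots,0,1,t_{j+1},\dots,t_s)$ is a nonzero polynomial. It has degree less than $d_i$ in each $t_i$, so it is nonzero somewhere on $A_{j+1}\times\dots\times A_s$. ∎

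**Theorem C** ([MPV, Theorems 6.5 and 6.6]). *Let $f$ be a standard form of degree $d\ge1$ with $z(f)$ zeros in $X$. Let its leading monomial $u=t_1^{a_1}\cdots t_s^{a_s}$ have first variable $t_r$.*

(a) *We have $a_i<d_i$ for $i>r$, and*

$$z(f)\le\deg S/(L,u)=|X|-\sum_{j=1}^{r}\ \prod_{i=j+1}^s\max(d_i-a_i,0).$$

(b) *Suppose that $r=1$ and $d=\sum_{i=2}^{k+1}(d_i-1)+\ell$, with $0\le k\le s-2$ and $1\le\ell\le d_{k+2}-1$. Then*

$$z(f)\le|X|-(d_{k+2}-\ell+1)\,d_{k+3}\cdots d_s.$$

Empty products are $1$. In (a), the maxima can be dropped if $a_r\le d_r$, and only the term $j=r$ survives if $a_r>d_r$. These are the two cases stated in [MPV].

*Proof.* (a) The bounds on $a_i$ say that $u\notin L$. Count the monomials $t_1^{b_1}\cdots t_s^{b_s}\notin L$ of large degree $n$ that are divisible by $u$. The first variable is some $t_j$ with $j\le r$. The later exponents are arbitrary subject to $a_i\le b_i<d_i$. The exponent $b_j$ is then determined by $n$, and exceeds $a_j$ because $n$ is large. So the count is the displayed sum.

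Hence $\dim_K(S/(L,u))_n$ is eventually $|X|$ minus that sum. This constant is positive, since $t_j^n\notin(L,u)$ for $j\ne r$, so it is the degree. The inequality follows from (1), the inclusion $(L,u)\subset\operatorname{in}((I,f))$, and Macaulay's theorem.

(b) We use the standard exchange argument behind the Alon–Füredi bound; see [BCPS]. Since $a_1\ge1$, the integers $y_i=d_i-a_i$, for $2\le i\le s$, satisfy

$$1\le y_i\le d_i,\qquad\sum_{i=2}^s(d_i-y_i)\le d-1.$$

By (a), it suffices to find the least value of $y_2\cdots y_s$ under these constraints. Take a minimizing vector $y$. Since the $d_i$ are nondecreasing, sorting $y$ preserves the constraints, so assume $y_2\le\dots\le y_s$.

Some entry exceeds $1$, because $d\le\sum_{i=2}^s(d_i-1)$. Let $y_j$ be the first such entry. The sum constraint is an equality, since otherwise we could lower $y_j$. Also $y_i=d_i$ for all $i>j$, since otherwise replacing $(y_j,y_i)$ by $(y_j-1,y_i+1)$ would lower the product. Thus

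$$d=\sum_{i=2}^{j-1}(d_i-1)+(d_j-y_j+1),\qquad 1\le d_j-y_j+1\le d_j-1.$$

The pair $(k,\ell)$ is uniquely determined by $d$, so $j=k+2$ and $y_j=d_{k+2}-\ell+1$. The minimum is therefore $(d_{k+2}-\ell+1)\,d_{k+3}\cdots d_s$. ∎

## References

Result numbers for papers refer to their arXiv versions.

[BCPS] A. Bishnoi, P. L. Clark, A. Potukuchi, J. R. Schmitt, *On zeros of a polynomial in a finite grid*, arXiv:1508.06020.

[BDG] P. Beelen, M. Datta, S. R. Ghorpade, *Vanishing ideals of projective spaces over finite fields and a projective footprint bound*, arXiv:1801.09139.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CLO] D. Cox, J. Little, D. O'Shea, *Using Algebraic Geometry*, second edition, Springer, 2005.

[CNL] C. Carvalho, V. G. L. Neumann, H. H. López, *Projective nested cartesian codes*, arXiv:1411.6819.

[CSTVV] S. M. Cooper, A. Seceleanu, Ş. O. Tohăneanu, M. Vaz Pinto, R. H. Villarreal, *Generalized minimum distance functions and algebraic invariants of Geramita ideals*, Adv. in Appl. Math. 112 (2020), 101940; arXiv:1812.06529.

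[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[ENP] C. Espinosa-Valdéz, L. Núñez-Betancourt, Y. Pitones, *Regularity index of the generalized minimum distance function*, arXiv:2211.11927.

[GMVV] M. González-Sarabia, J. Martínez-Bernal, R. H. Villarreal, C. E. Vivares, *Generalized minimum distance functions*, J. Algebraic Combin. 50 (2019), 317–346; arXiv:1707.03285.

[MPV] J. Martínez-Bernal, Y. Pitones, R. H. Villarreal, *Minimum distance functions of graded ideals and Reed–Muller-type codes*, J. Pure Appl. Algebra 221 (2017), 251–275; arXiv:1512.06868.

[NPV1] L. Núñez-Betancourt, Y. Pitones, R. H. Villarreal, *Footprint and minimum distance functions*, arXiv:1712.00387.

[NPV2] L. Núñez-Betancourt, Y. Pitones, R. H. Villarreal, *Bounds for the minimum distance function*, arXiv:2012.02882.
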